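\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.3in,top=1in,right=1.3in,bottom=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
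\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Fibre powers of the universal intermediate Jacobian]{Fibre powers of the universal intermediate Jacobian of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intermediate Jacobians and the Fano surfaces of lines form two natural families over the ten-dimensional moduli space of cubic threefolds. We determine the Kodaira dimension of all their fibre powers. The $n$-th power of the universal intermediate Jacobian is unirational for $n\le 3$ and has Kodaira dimension $10$ for $n\ge 4$. For $n=4$ its canonical ring is the ring of invariants of cubic forms in five variables. The moduli space of cubic threefolds with $n$ marked lines is unirational for $n\le 8$ and of general type for $n\ge 9$.
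\end{abstract}

\maketitle

\section{Introduction and recollection about moduli of cubic threefolds}\label{sIntro}

The fibre powers of a universal family tend to be unirational for small exponents and to have nonnegative Kodaira dimension for large ones, and it is a basic problem to locate the transition. For elliptic curves it takes place at the tenth power, see Bini--Fontanari \cite{BF06}. For principally polarized abelian varieties the problem was studied by Farkas--Verra \cite{FV16}, Ma \cite{Ma21} and Poon--Salvati Manni--Sankaran \cite{PSS}, and for several families of holomorphic symplectic varieties, among them the varieties of lines on cubic fourfolds, by Ma \cite{Ma22}. We solve it here for the intermediate Jacobians and the Fano surfaces of cubic threefolds, where to our knowledge the transition was not known. The intermediate Jacobians have codimension $5$ in $\mathcal A_5$, so the results about $\mathcal A_5$ do not apply.

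We work over $\C$. Let $\VV$ be the $35$-dimensional vector space of cubic forms in $x_0,\dots,x_4$, on which $\GL_5$ acts by $F\mapsto F\circ g$, and let $X_F\subset\P^4$ be the zero locus of $F$. Let
\[
R=\bigoplus_{d}R_d=\C[\VV]^{\SL_5},\qquad \bM=\Proj R,\qquad K=\C(\bM).
\]
We have $R_d=0$ unless $5\mid d$. A general cubic threefold has no automorphisms, so there is a generic cubic threefold $X_K$ over $K$. It has an equation with coefficients in $K$, because the Brauer class of its ambient space is killed by $3$ and by $5$. We write $J(X)$ for the intermediate Jacobian of a smooth cubic $X$, $J^{(2)}(X)$ for the torsor of classes of $1$-cycles of degree $2$, and $\Sigma(X)$ for the Fano surface. We choose smooth projective complex varieties
\[
\JJ_n,\qquad \PP_n,\qquad \LL_n
\]
with morphisms to $\bM$ whose generic fibres are birational to $J(X_K)^n$, $J^{(2)}(X_K)^n$ and $\Sigma(X_K)^n$, respectively. Thus $\LL_n$ is a model of the moduli space of cubic threefolds with $n$ marked lines. The Pfaffian representations of $X$ are parametrised, up to congruence, by an open subset of $J^{(2)}(X)$, see \cite{MT01}, \cite{IM00}, \cite{Dru00}, \cite{Beau02}. So $\PP_n$ is a model of the moduli space of cubic threefolds with $n$ Pfaffian representations.

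\medskip

We prove the following.

\begin{enumerate}
\item The varieties $\JJ_n$ and $\PP_n$ are unirational for $n\le 3$ and have Kodaira dimension $10$ for $n\ge 4$. Moreover, there is an isomorphism of graded rings
\[
\bigoplus_{m\ge 0}H^0\bigl(\JJ_4,mK_{\JJ_4}\bigr)\simeq\bigoplus_{m\ge0}R_{5m},
\]
so the canonical model of $\JJ_4$ is $\bM$ (Theorems \ref{tUnirational} and \ref{tJacobians}).
\item The variety $\LL_n$ is unirational for $n\le 8$ and of general type for $n\ge 9$ (Theorems \ref{tUnirational} and \ref{tLines}).
\end{enumerate}

It is easy to attach a rational pluricanonical form to an invariant. The work lies in showing that it has no poles. The intermediate Jacobians do not extend over $\bM$ without many blowups, cf.\ Casalaina-Martin--Laza \cite{CML09}, and one would then still have to check the Reid--Tai criterion along every stratum. We avoid compactifications altogether. An integrability property of the Hodge metric bounds the order of a possible pole, and a congruence together with the Hilbert--Mumford criterion shows that there is none.

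\medskip

We collect three known results that are used throughout. The first is due to Allcock \cite{All03} and Yokoyama \cite{Yok02}. Recall that the \emph{chordal cubic} is the secant variety of a rational normal quartic $\Gamma$. It is singular exactly along $\Gamma$, with transversal type $A_1$.

\begin{theorem}\label{tGIT}
Smooth and one-nodal cubic threefolds are stable. The equation $F_c$ of the chordal cubic has closed $\SL_5$-orbit. If $F\ne0$ has closed $\SL_5$-orbit and $X_F$ is not chordal, then $X_F$ has only isolated singularities, of types $A_1,\dots,A_5$ or $D_4$.
\end{theorem}

We call a semistable form \emph{of chordal type} if it has the same image in $\bM$ as $F_c$. For the second result see Clemens--Griffiths \cite{CG72} and Carlson--Griffiths \cite{CG80}. Put $\Omega=\sum_i(-1)^ix_i\,dx_0\wedge\dots\widehat{dx_i}\dots\wedge dx_4$ and let $h$ be the hyperplane class.

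\begin{theorem}\label{tResidues}
Let $X=X_F$ be smooth, with normal bundle $N$.
\begin{enumerate}
\item[(a)] The map $l\mapsto\sigma_l(F)=\Res(l\Omega/F^2)$ is an isomorphism from the space of linear forms onto $H^{2,1}(X)$, which is the space of invariant $1$-forms on $J(X)$. Up to an absolute constant, $\sigma_l(F)\in H^1(\Omega_X^2)$ is the coboundary of $l\Omega/F^2\in H^0(K_X\otimes N)$ for the normal bundle sequence twisted by $K_X$.
\item[(b)] The surface $\Sigma(X)$ is smooth and irreducible with ample canonical bundle. There is an isomorphism $\Lie J(X)\simeq\C^5$ under which the differential of $\Sigma(X)\to J(X)$, $\ell\mapsto 3\ell-h^2$, maps the tangent space at $\ell$ onto the two-dimensional subspace $\widehat\ell\subset\C^5$ lying over $\ell$.
\end{enumerate}
\end{theorem}

The third result concerns N\'eron models.

\begin{theorem}\label{tNeron}
Let $\OO$ be the local ring of a smooth variety $B$ at a prime divisor $E$ with local equation $t$. Let $J$ be a principally polarized abelian variety over $\C(B)$, let $\NN$ be its N\'eron model over $\OO$, and let $\omega_\NN=(\Lie\NN)^\vee$ be the module of invariant $1$-forms.
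\begin{enumerate}
\item[(a)] If $Y$ is smooth over $\OO$, every rational map from its generic fibre to $J$ extends to a morphism $Y\to\NN$.
\item[(b)] If the monodromy around $E$ is unipotent, $\omega_\NN$ is Deligne's canonical extension of the Hodge bundle.
\item[(c)] Near a general point of $E$, the Hodge norm of a section of $\Lie\NN$ is bounded by a power of $\bigl|\log|t|\bigr|$.
\end{enumerate}
\end{theorem}

For (a) see \cite{BLR90}. For (b), and for (c) in the case of semi-abelian reduction, see \cite[Chapter VI]{FC90} and \cite{Mum77}. The general case of (c) follows: the reduction becomes semi-abelian over a finite extension $\OO'$, and (a) maps $\NN\otimes\OO'$ to the N\'eron model over $\OO'$.

\section{Cubic threefolds through eight lines}\label{sUnirational}

This section contains the unirationality statements. Let $\Gr$ be the Grassmannian of lines in $\P^4$ and put
\[
\WW_n=\bigl\{(F,\ell_1,\dots,\ell_n)\in\VV\times\Gr^n \mid X_F\text{ is smooth and contains all }\ell_j\bigr\}.
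\]
This variety is irreducible of dimension $35+2n$. We will use that five general lines in $\P^4$ lie on no quadric. This is a special case of the theorem of Hartshorne and Hirschowitz \cite{HH82}, whose method of specializing into a hyperplane we also borrow.

\begin{lemma}\label{lEightLines}
For $n=5$ and $n=8$ the projection $\WW_n\to\Gr^n$ is dominant, and $\WW_n$ is rational.
\end{lemma}

\begin{proof}
It suffices to find one point of $\WW_n$ at which the cubic forms vanishing on the lines form a space of dimension at most $35-4n$. By semicontinuity the same then holds at the general point. So the image has dimension $6n$, and $\WW_n$ is birational to a vector bundle over an open subset of $\Gr^n$.

Let $X$ be a general cubic and $S=X\cap H$ a smooth hyperplane section. Take three skew lines in $S$, together with $r=n-3$ general lines of $X$. Every point of $X$ lies on a line, so the $r$ lines meet $S$ in $r$ general points. The cubic forms on $H$ vanishing on the three skew lines form a space of dimension $8$, and only the multiples of the equation of $S$ vanish on all of $S$. Hence the $r$ points cut the dimension down to $8-r$. A cubic form vanishing on $H$ and on all the lines is the equation of $H$ times a quadric through the $r$ lines. If these quadrics form a space of dimension $q_r$, we obtain the upper bound $8-r+q_r$.

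For $n=5$ we have $q_2=9$ and the bound is $15$, as required. Therefore five general lines on $X$ are general lines in $\P^4$, and $q_5=0$. For $n=8$ the bound is then $3$, again as required.
\end{proof}

\begin{lemma}\label{lSpan}
Let $m_1,\dots,m_8\in\C^3$ be vectors any three of which are independent. For general lines $\ell_1,\dots,\ell_8$ in $\P^4$, the subspaces $\widehat\ell_j\otimes m_j$ span $\C^5\otimes\C^3$.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero linear map $\varphi\colon\C^3\to(\C^5)^\vee$ such that $\varphi(m_j)$ vanishes on $\ell_j$ for all $j$. Let $z\le 2$ be the number of indices with $\varphi(m_j)=0$. Up to scalars, the maps with given $z$ depend on $14-5z$ parameters, and each of them imposes $16-2z$ conditions on the lines. Since $14-5z<16-2z$, no such map exists for general lines.
\end{proof}

\begin{theorem}\label{tUnirational}
The variety $\LL_n$ is unirational for $n\le 8$. The varieties $\JJ_n$ and $\PP_n$ are unirational for $n\le3$.
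\end{theorem}

\begin{proof}
The rational variety $\WW_8$ dominates $\LL_n$ for $n\le 8$. Choose an integral $3\times 8$ matrix $(m_{ij})$ whose maximal minors are all nonzero and whose row sums have the form $2+3k_i$. This is possible because a congruence class of matrices is Zariski dense. The cycles $\sum_jm_{ij}\ell_j-k_ih^2$ define morphisms $\Sigma(X)^8\to J^{(2)}(X)^3$, hence a rational map $\WW_8\dashrightarrow\PP_3$. For general $X$ the differential is generically surjective by Theorem \ref{tResidues}(b) and Lemmata \ref{lEightLines} and \ref{lSpan}. So $\WW_8$ dominates $\PP_n$ for $n\le 3$. Finally, $z\mapsto 3z-2h^2$ induces a generically finite dominant map $\PP_n\dashrightarrow\JJ_n$.
\end{proof}

\section{The Hodge metric near a semistable cubic}\label{sHodge}

Here we measure how fast the forms $\sigma_l(F)$ grow when $X_F$ becomes singular.

\begin{definition}\label{dPhi}
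For smooth $X_F$, let $G(F)$ be the Gram matrix of $\sigma_{x_0}(F),\dots,\sigma_{x_4}(F)$ for the Hodge metric, and put
\[
\Phi(F)=\det\bigl(1+G(F)\bigr).
\]
\end{definition}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$. We write $a\preceq b$ if
\[
a\lesssim\bigl(1+\bigl|\log|\phi|\bigr|\bigr)^kb
\]
for some $k$ and some nonzero holomorphic function $\phi$ of the parameters. Such a logarithmic factor is locally in $L^p$ for all $p<\infty$. By H\"older's inequality it does not affect local integrability for an open range of exponents.

In this section $F$ stays in a compact subset of $\VV\setminus\{0\}$. Forms are evaluated on unit vectors, and volumes refer to the Fubini--Study metric.

\begin{lemma}\label{lIntegral}
We have $\displaystyle\|\sigma_l(F)\|^2\lesssim\int_{X_F}|l|^2\,|\nabla F|^{-6}\,d\vol$.
\end{lemma}

\begin{proof}
All of $H^3(X_F)$ is primitive. So, up to a constant, the Hodge norm is the $L^2$-norm of the harmonic representative, and this is minimal in its Dolbeault class. By Theorem \ref{tResidues}(a), we get a representative by lifting $l\Omega/F^2$ with the orthogonal splitting of the normal bundle sequence and applying $\bar\partial$. As a section of $K_X\otimes N=K_{\P^4}\otimes N^{\otimes2}$, the form $l\Omega/F^2$ has length $\lesssim|l|\,|\nabla F|^{-2}$. The $\bar\partial$ of the splitting is, up to sign, the adjoint of the second fundamental form, whose length is $\lesssim|\nabla F|^{-1}$.
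\end{proof}

The next lemma is a special case of results of du Plessis--Wall \cite{dPW00}. The short proof is the duality argument of Dimca \cite{Dim13}.

\begin{lemma}\label{lVersal}
If $X_F$ has isolated singularities and is not a cone, then $\VV$ surjects onto the direct sum of the Tjurina algebras of the singular points.
\end{lemma}

\begin{proof}
Let $T=\C[x_0,\dots,x_4]$ and let $I$ be the Jacobian ideal, which has height $4$ if $X_F$ is singular. The cokernel in question is $H^1_{\mathfrak m}(T/I)_3$, which is dual to $\mathrm{Ext}^4(T/I,T(-10))_2$. The module $\mathrm{Ext}^4(T/I,T(-10))$ is the first Koszul homology of the five partial derivatives. In degree $2$ it consists of the linear relations among them, and there are none.
\end{proof}

We will cut $X_F$ near its singular points into affine quadric surfaces.

\begin{lemma}\label{lSlices}
Let $Q(z)=az^2+bz+c$ have bounded coefficients and discriminant $f\ne0$. Let $S$ be the surface $vw+Q(z)=0$ in a fixed polydisc, put $\rho=|v|^2+|w|^2+|Q'(z)|^2$, and let $0<\mu\le 1/2$. Then
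\[
\int_S\frac{d\vol}{\rho\,(\rho+\mu)^2}\lesssim\frac{|\log\mu|}{|f|},\qquad
\int_S\frac{d\vol}{(\rho+\mu)^2}\lesssim\frac{|\log\mu|}{|f|^{1/2}}.
\]
If $a=1$, the second integral is $\lesssim|\log\mu|$.
\end{lemma}

\begin{proof}
Let $\alpha(r)$ be the area of the set of $z$ in the disc with $|Q(z)|\le r$. Since $Q'^2=f+4aQ$, the substitution $q=Q(z)$ gives
\[
\alpha(r)\le2\int_{|q|\le r}\frac{d^2q}{|f+4aq|}\lesssim\frac{r^2}{|f|}.
\]
(The last step is clear if $8|a|r\le|f|$. Otherwise the integral is $\lesssim r/|a|\le 8r^2/|f|$.) As $\alpha(r)$ is bounded, we also have $\alpha(r)\lesssim r/|f|^{1/2}$. If $a=1$, then $\alpha(r)\lesssim r$.

The volume of a complex surface in $\C^3$ is the sum of the volumes of its projections to the three coordinate planes, counted with multiplicity. Hence
\[
\vol\bigl(S\cap\{\rho\le r\}\bigr)\lesssim r^2+r\alpha(r).
\]
On $S$ we have $f=Q'^2+4avw$, so this set is empty unless $|f|\lesssim r$. Its volume is therefore $\lesssim r^3/|f|$ and $\lesssim r^2/|f|^{1/2}$, and it is $\lesssim r^2$ if $a=1$. Now decompose $S$ into the sets $r/2<\rho\le r$, where $r$ runs over the powers of $2$ below a fixed bound, and use $\sum_r r^2/(r+\mu)^2\lesssim|\log\mu|$.
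\end{proof}

\begin{proposition}\label{pIntegrable}
Let $F_0\in\VV$ be semistable.
\begin{enumerate}
\item[(A)] If $F_0$ is not of chordal type, $\Phi^c$ is integrable near $F_0$ for all $0<c<20/3$.
\item[(B)] If $F_0$ is of chordal type, $\Phi^5$ is integrable near $F_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $g$ in a compact subset of $\GL_5$, the functions $\Phi(F\circ g)$ and $\Phi(F)$ are comparable. So the set of points near which $\Phi^c$ is integrable is open and invariant, and we may assume that $F_0$ has closed orbit. By the \L ojasiewicz inequality we have $|\nabla F|^2\ge\mu$ everywhere, where $\mu\le 1/2$ is a constant times a power of the absolute value of the discriminant of $F$. Thus $|\log\mu|\preceq1$. Outside a neighbourhood of the singular locus of $X_{F_0}$, the integral in Lemma \ref{lIntegral} is bounded.

\medskip

\fbox{Case (A):} By Theorem \ref{tGIT}, near each singular point of $X_{F_0}$ there are coordinates $y,z,v,w$, depending holomorphically on $F$, in which $X_F$ is given by $vw+\psi(y,z)=0$ with $\psi$ as in Table \ref{tForms}. By Lemma \ref{lVersal}, the coefficients $c_i$ at all singular points together are part of a coordinate system on $\VV$ at $F_0$. In both rows of the table $\psi$ is quadratic in $z$, and its discriminant is a constant multiple of the monic polynomial $p(y)$.

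\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
type & $\psi(y,z)$ & $p(y)$\\
\hline
$A_{m-1}$ & $z^2+p(y)$ & $y^m+c_2y^{m-2}+\dots+c_m$\\
\hline
$D_4$ & $yz(y+z)+c_1yz+c_2y+c_3z+c_4$ & $(y^2+c_1y+c_3)^2-4y(c_2y+c_4)$\\
\hline
\end{tabular}
\medskip
\caption{Versal deformations of the singularities}\label{tForms}
\end{table}

Let $y$ range over the disc $\D$ of the chart, and let $S_y$ be the slice with given $y$. The measure $|\nabla F|^{-2}d\vol$ is comparable to the squared modulus of the residue form $dy\wedge dz\wedge dv/v$, hence to $d^2y\cdot\rho^{-1}d\vol_{S_y}$. Also $\rho+\mu\lesssim|\nabla F|^2$. So the chart contributes at most a constant times
\begin{equation}\label{eChart}
\int_\D d^2y\int_{S_y}\frac{|l|^2\,d\vol}{\rho\,(\rho+\mu)^2}
\end{equation}
to Lemma \ref{lIntegral}. Here $l$ has become a holomorphic function whose derivatives are bounded by a multiple of the norm $\|l\|$ of the linear form.

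For type $A_{m-1}$ we have $|l|^2\lesssim|l(y,0,0,0)|^2+\|l\|^2\rho$. By Lemma \ref{lSlices}, the integral \eqref{eChart} is $\preceq\|l\|^2+G'(l)$, where
\[
G'(l)=\int_\D\frac{|l(y,0,0,0)|^2}{|p(y)|}\,d^2y.
\]
Here $m\le6$, so Lemma \ref{lCauchy} gives $\det(1+G')\preceq|\disc p|^{-1/5}$.

For type $D_4$, let $y_0$ be the root of $p$ given by Lemma \ref{lQuartic}. The form of $\psi$ is symmetric in $y$ and $z$, and we define $z_0$ in the same way with their roles exchanged. Then
\[
|l|^2\lesssim|l(y_0,z_0,0,0)|^2+\|l\|^2\bigl(|y-y_0|^2+|z-z_0|^2+\rho\bigr).
\]
By Lemmata \ref{lSlices} and \ref{lQuartic}, the terms $|y-y_0|^2$ and $\rho$ contribute $\preceq\|l\|^2$. So does $|z-z_0|^2$, as one sees by slicing along $z$ instead. The first term contributes $\preceq G'(l)$, where
\[
G'(l)=|l(y_0,z_0,0,0)|^2\int_\D|p|^{-1}\,d^2y.
\]
This form has rank one, and Lemma \ref{lCauchy} again gives $\det(1+G')\preceq|\disc p|^{-1/5}$.

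For positive semidefinite matrices, $\det(1+G'+G'')\le\det(1+G')\det(1+G'')$. Therefore
\[
\Phi\preceq\prod|\disc p|^{-1/5},
\]
the product being over the singular points. All Coxeter numbers that occur are at most $6$. By Lemma \ref{lRoots}, $\Phi^c$ is integrable for $c/5<4/3$.

\medskip

\fbox{Case (B):} We may take $F_0=F_c$. Its $\GL_5$-orbit has dimension $22$, so the tangent space to the orbit is the whole space of cubics vanishing on $\Gamma$. A complement $W\subset\VV$ to this space restricts isomorphically onto $H^0(\Gamma,\OO(3))$, the $13$-dimensional space of binary forms of degree $12$. It suffices to prove integrability on the slice $F_c+W$. We blow up its origin and write
\[
F=F_c+\varepsilon g,
\]
where $g$ varies near some $g_0$ in an affine hyperplane of $W$. The volume element is $|\varepsilon|^{24}$ times the standard one in $(\varepsilon,g)$.

Cover $\Gamma$ by finitely many charts, each of which either contains no zero of $g_0|_\Gamma$ in its closure, or has such a zero at its centre and no other. We use one chart for each zero. By the Morse lemma with parameters, $X_F$ is given in each chart by $vw+z^2+f(y)=0$, where $f=\varepsilon\cdot g|_\Gamma+O(\varepsilon^2)$. By Weierstrass preparation, $f$ is a unit times $\varepsilon\,p(y)$, with $p$ monic of degree equal to the multiplicity $m\ge0$ of the zero. These multiplicities add up to $12$, so a binary form of degree $12$ can be prescribed modulo $y^{m-1}$ at all the zeros simultaneously. Hence, after translating $y$ to remove the second coefficient of each $p$, the remaining coefficients together with $\varepsilon$ are part of a coordinate system.

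The estimate for type $A_{m-1}$ now applies with $\varepsilon p$ in place of $p$. It gives $G(F)\preceq|\varepsilon|^{-1}(1+\sum G')$, and Lemma \ref{lCauchy} yields
\[
\Phi\preceq|\varepsilon|^{-5}\prod|\disc p|^{-5/22}.
\]
The function $|\varepsilon|^{24-5c}$ is integrable for $c<26/5$. By Lemma \ref{lRoots}, with Coxeter numbers at most $12$, the $c$-th power of the product is integrable for $5c/22<7/6$. Both ranges contain $c=5$.
\end{proof}

\section{The connection between invariants and pluricanonical forms}\label{sForms}

We now construct the pluricanonical forms and prove that they are regular.

Let $\tau$ be the $10$-form on $\VV$ obtained by contracting a constant volume form with the $25$ vector fields given by a basis of $\mathfrak{gl}_5$. Put $\sigma(F)=\sigma_{x_0}(F)\wedge\dots\wedge\sigma_{x_4}(F)$. Let $F$ and $g$ be rational maps from a variety to $\VV$ and to $\GL_5$, and identify $X_{F\circ g}$ with $X_F$ by means of $g$. For $P\in R_d$ we then have
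\begin{equation}\label{eWeights}
\begin{aligned}
P(F\circ g)&=(\det g)^{3d/5}P(F), & (F\circ g)^*\tau&=(\det g)^{21}F^*\tau,\\
\sigma_{l\circ g}(F\circ g)&=(\det g)^{-1}\sigma_l(F), & \sigma(F\circ g)&=(\det g)^{-6}\sigma(F).
\end{aligned}
\end{equation}
Under rescaling of $F$, the quantities $P(F)$, $F^*\tau$ and $\sigma(F)$ have degrees $d$, $35$ and $-10$. So if $d=m(10\nu-35)$ and $\nu m$ is an integer, the expression
\[
P(F)\,(F^*\tau)^{\otimes m}\otimes\sigma(F)^{\otimes\nu m}
\]
does not depend on the choice of the equation $F$.

\begin{definition}\label{dTest}
A \emph{test pair} $(B,E)$ consists of a smooth variety $B$ whose function field $L$ is a finite extension of $K$, and a prime divisor $E\subset B$. We write $\OO$ for the local ring at $E$, $t$ for a uniformizer and $\ord$ for the order along $E$. We let $\NN$ be the N\'eron model of $J(X_K)_L$, and we measure the order of $\sigma(F)$ against a generator of $\det\omega_\NN$.
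\end{definition}

For $u\in\Q^5$ we put $|u|=\sum u_i$ and $t^u=\mathrm{diag}(t^{u_0},\dots,t^{u_4})$. Part (a) of the next lemma is a version with rational weights of Koll\'ar's semistable models \cite{Kol97}.

\begin{lemma}\label{lModel}
Let $(B,E)$ be a test pair. There are an equation $F$ of $X_K$ over $L$, a vector $u\in\frac1e\Z^5$ for some $e\ge1$, and a basis $\theta_0,\dots,\theta_4$ of $\omega_\NN$ with the following properties.
\begin{enumerate}
\item[(a)] The form $\widetilde F=F\circ t^u$ has coefficients in $\OO[t^{1/e}]$, and its reduction $F_0$ is semistable.
\item[(b)] We have $\sigma_{x_i}(F)=t^{k_i}\theta_i$ with $k_i\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any equation $F$. Consider the pairs $(g,u)\in\GL_5(L)\times\Q^5$ for which $F\circ(gt^u)$ has integral coefficients. The number $\ord\det g+|u|$ is bounded below, by \eqref{eWeights} applied to the discriminant. For fixed $g$, its minimum is the value of a linear program with a fixed matrix and integral right hand sides, so it has bounded denominator. Hence there is a pair minimizing this number, and we may assume $g=1$.

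Every monomial $x^\alpha$ of the reduction $F_0$ satisfies $\langle\alpha,u\rangle\in\Z$. So $F_0$ is fixed by $\gamma=\mathrm{diag}\bigl(\exp(2\pi\sqrt{-1}\,u_j)\bigr)$. Suppose that $F_0$ is unstable. Its optimal destabilizing flag is defined over $\C(E)$ and stable under $\gamma$, by Kempf's theorem \cite{Kem78}. We can therefore split the flag by a change of basis $g'$ commuting with $\gamma$. This means that $g'_{ij}=0$ unless $u_i-u_j\in\Z$. Lift $g'$ to $\GL_5(\OO)$, keeping these zero entries. Then $t^ug't^{-u}$ lies in $\GL_5(L)$ and has unit determinant. After this change of coordinates there is $u'\in\Z^5$ with $|u'|=0$ and $\langle\alpha,u'\rangle\ge1$ for all monomials of $F_0$. Adding a small positive multiple of $u'-\frac13(1,\dots,1)$ to $u$ preserves integrality and decreases $|u|$. This contradiction proves (a).

On the $L$-vector space of linear forms we have the valuation $\sum c_ix_i\mapsto\min_i(\ord c_i+u_i)$ and the lattice $\{l\mid\sigma_l(F)\in\omega_\NN\}$. Some basis is adapted to both, since two points of the building of $\GL_5(L)$ lie in a common apartment. Take it as the new coordinate system, with its valuations as the new $u_i$. This changes $\widetilde F$ by an element of $\GL_5(\OO[t^{1/e}])$ and multiplies all $\sigma_l$ by one element of $L^*$. So (a) is preserved and (b) holds.
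\end{proof}

Given these data, put
\begin{equation}\label{eNumbers}
A=\ord(F^*\tau)+1+21|u|,\qquad a_i=u_i+|u|-k_i,\qquad s=\sum_i a_i .
\end{equation}
Write $a^+=\sum\max(a_i,0)$ and $a^-=\sum\max(-a_i,0)$, so that $s=a^+-a^-$. By \eqref{eWeights},
\[
\sigma_{x_i}(\widetilde F)=t^{-a_i}\theta_i,\qquad \ord\sigma(F)=6|u|-s .
\]
We call the test pair \emph{chordal} if $F_0$ is of chordal type at the general point of $E$.

\begin{lemma}\label{lBound}
We have $A>0$. Moreover $A\ge5a^+$ if the test pair is chordal, and $A\ge\frac{20}{3}a^+$ if it is not.
\end{lemma}

\begin{proof}
Shrink $B$ around a general point of $E$, and let $\widetilde B$ be the cover given by $t=r^e$. Then $\widetilde F$ is a morphism $\widetilde B\to\VV$, and $\widetilde F^*\tau$ vanishes to order $eA-1$ along $r=0$. Hence $A>0$.

Consider the map
\[
\widetilde B\times\GL_5\to\VV,\qquad (b,g)\mapsto\widetilde F(b)\circ g .
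\]
It is dominant and generically finite. The pullback of the volume form is a unit times the product of $\widetilde F^*\tau$ with a Haar form. So if $c$ is an exponent allowed by Proposition \ref{pIntegrable}, the function $\Phi(\widetilde F)^c|r|^{2eA-2}$ is integrable near a general point of $r=0$.

Let $I$ be the set of indices with $a_i>0$. Pairing with the basis of $\Lie\NN$ dual to the $\theta_i$ and using Theorem \ref{tNeron}(c), we see that the norm of $\bigwedge_{i\in I}\theta_i$ is bounded below by a negative power of $\bigl|\log|r|\bigr|$. Since $\Phi$ is the sum of all principal minors of $G$,
\[
\Phi(\widetilde F)\ge\Bigl\|\bigwedge_{i\in I}\sigma_{x_i}(\widetilde F)\Bigr\|^2\ge|r|^{-2ea^+}\bigl|\log|r|\bigr|^{-k}
\]
for some $k$ and all small $r$. Integrability forces $A\ge ca^+$.
\end{proof}

\begin{lemma}\label{lGap}
We have $A-\nu s\ge1$ for all $\nu\in[\frac72,4]$.
\end{lemma}

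\begin{proof}
Let $x^\alpha$ be a monomial of $F_0$. Since $\langle\alpha,u\rangle\in\Z$, the definitions \eqref{eNumbers} give
\begin{equation}\label{eCongruences}
\langle\alpha,a\rangle\equiv3|u|,\qquad s\equiv6|u|,\qquad A\equiv21|u|\pmod{\Z}.
\end{equation}

\medskip

\fbox{Case 1: the test pair is not chordal.} Put $b=A-\frac72s$. By Lemma \ref{lBound} we have $b>0$ and
\[
b\ge\tfrac{19}{6}\,(a^++a^-).
\]
By \eqref{eCongruences} we have $b\in\frac12\Z$ and
\[
\langle\alpha,a\rangle-\tfrac s2\equiv b\pmod{\Z}.
\]
On the other hand $-3a^-\le\langle\alpha,a\rangle\le3a^+$, whence
\[
\bigl|\langle\alpha,a\rangle-\tfrac s2\bigr|\le\tfrac52(a^++a^-)\le\tfrac{15}{19}\,b<b .
\]
The last two displays exclude $b=\frac12$.

If $b=1$, they show that $\langle\alpha,a\rangle=s/2$ for every monomial of $F_0$. By the Hilbert--Mumford criterion, $\frac35(1,\dots,1)$ lies in the convex hull of the exponents $\alpha$. So $3s/5=s/2$, that is, $s=0$, and $A-\nu s=1$.

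If $b\ge\frac32$, then
\[
A-\nu s\ge b-\tfrac12a^+\ge\tfrac{16}{19}\,b>1.
\]

\medskip

\fbox{Case 2: the test pair is chordal.} Let $d_0$ be the greatest common divisor of the degrees of the homogeneous invariants that do not vanish at $F_c$. We claim that $d_0=5$. Let $\zeta$ be a primitive $d_0$-th root of unity. The forms $F_c$ and $\zeta F_c$ have closed orbits and the same invariants, so $\zeta F_c=F_c\circ g$ for some $g\in\SL_5$. This $g$ preserves $\Gamma$. It is therefore a fifth root of unity times an element of the image of $\SL_2$, and that image fixes $F_c$. Thus $\zeta^5=1$, which proves the claim.

If $P\in R_d$ does not vanish at $F_c$, then
\[
0=\ord P(\widetilde F)=\ord P(F)+\tfrac d5\cdot3|u|.
\]
By the claim, $3|u|\in\Z$. So $A$ and $s$ are integers. If $s\le0$, then $A-\nu s\ge A\ge1$. If $s\ge 1$, then $A-\nu s\ge5s-4s\ge1$ by Lemma \ref{lBound}.
\end{proof}

The following proposition treats both families at once. Let $Y_K$ be a smooth, projective, geometrically connected variety over $K$ with morphisms $\varphi_1,\dots,\varphi_n$ to $J(X_K)$. For a basis $\theta=(\theta_i)$ of the invariant $1$-forms, the wedge products of $\dim Y_K$ of the forms $\varphi_j^*\theta_i$ are canonical forms on $Y_K$. Let $\Theta(\theta)$ be a homogeneous polynomial of degree $m$ in these products, with complex coefficients. We say that $\Theta$ has \emph{slope} $\nu$ if $\Theta(g\theta)=(\det g)^{\nu m}\Theta(\theta)$ for every change of basis $g$.

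\begin{proposition}\label{pRegular}
Suppose that $\Theta$ has slope $\nu\in(\frac72,4]$, and let $P$ be an invariant of degree $m(10\nu-35)$. Then
\[
\omega=P(F)\,(F^*\tau)^{\otimes m}\otimes\Theta\bigl(\sigma_{x_0}(F),\dots,\sigma_{x_4}(F)\bigr)
\]
is a regular $m$-canonical form on every smooth projective complex variety $Y$ with function field $K(Y_K)$.
\end{proposition}

\begin{proof}
Let $D\subset Y$ be a prime divisor. If $\ord_D$ is trivial on $K$, then $\omega$ is regular along $D$, by the birational invariance of pluricanonical forms on smooth projective varieties over $K$.

Otherwise $\ord_D$ restricts to $q$ times a divisorial valuation of $K$, for some $q\ge1$. Adjoining a $q$-th root $t$ of a uniformizer gives a test pair $(B,E)$. The extension $K(Y_K)(t)$ of $K(Y_K)$ is unramified over $D$. So on a smooth model $Y'$ of it there is a divisor $D'$ with $\ord_{D'}\omega=\ord_D\omega$ and $\ord_{D'}t=1$. Then $Y'$ is smooth over $\OO$ at the generic point of $D'$. By Theorem \ref{tNeron}(a), the $\varphi_j$ extend there to morphisms to $\NN$. Hence $\Theta(\theta)$ is a regular relative $m$-canonical form along $D'$ if $\theta$ is a basis of $\omega_\NN$.

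We may compute with the equation $F$ of Lemma \ref{lModel}. Using \eqref{eWeights} and \eqref{eNumbers}, we get
\begin{align*}
\tfrac1m\ord_{D'}\omega&\ge\tfrac1m\ord P(F)+\ord(F^*\tau)+\nu\ord\sigma(F)\\
&=\Bigl(\tfrac1m\ord P(\widetilde F)-(6\nu-21)|u|\Bigr)+\bigl(A-1-21|u|\bigr)+\nu\bigl(6|u|-s\bigr)\\
&=\tfrac1m\ord P(\widetilde F)+A-\nu s-1 .
\end{align*}
This is nonnegative by Lemma \ref{lGap}, because $\widetilde F$ has integral coefficients.
\end{proof}

To see that we have found all pluricanonical forms on $\JJ_4$, we need one more fact.

\begin{lemma}\label{lNode}
Let $k$ be the order of $\sigma$ along the discriminant hypersurface in $\VV$, measured in Deligne's canonical extension. Then $k\le0$.
\end{lemma}

\begin{proof}
A general pencil of cubics has $80$ singular members, each with one node and unipotent monodromy. Let $\mathcal H$ be the canonical extension of the rank $5$ bundle $H^{2,1}$ to $\P^1$. As $\sigma(F)$ has degree $-10$ in $F$, we have $\deg\mathcal H=10+80k$. Hence
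\[
h^0(\mathcal H\otimes K_{\P^1})\ge5+80k.
\]
By Zucker's theorem \cite{Zuc79}, $H^0(\mathcal H\otimes K_{\P^1})$ is the $(3,1)$-part of a subquotient of the fourth cohomology of the total space. The total space is the blowup of $\P^4$ in a smooth surface $S$ of type $(3,3)$, so it has $h^{3,1}=h^0(K_S)=5$.
\end{proof}

\begin{theorem}\label{tJacobians}
There are isomorphisms
\[
R_{5m}\simeq H^0\bigl(\JJ_4,mK_{\JJ_4}\bigr),\qquad m\ge0,
\]
compatible with multiplication. For $n\ge4$, the varieties $\JJ_n$ and $\PP_n$ have Kodaira dimension $10$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{pRegular} to $Y_K=J(X_K)^4$ with its four projections, and to the $m$-th power $\Theta$ of the wedge product of all twenty $1$-forms. The slope is $4$. So we get injective maps $R_{5m}\to H^0(\JJ_4,mK_{\JJ_4})$ compatible with multiplication.

Conversely, let $\omega$ be a regular $m$-canonical form on $\JJ_4$. It is translation invariant on the generic fibre. There is a nonzero rational invariant of degree $5$, by the claim in Case 2 of Lemma \ref{lGap}. So $\omega$ is given by the formula in Proposition \ref{pRegular}, where now $P$ is a homogeneous $\SL_5$-invariant rational function of degree $5m$. Let $Z\subset\VV$ be a component of the polar divisor of $P$. A general point of $Z$ is a smooth or one-nodal cubic, so it has finite stabilizer. Take a smooth $10$-dimensional subvariety $B\subset\VV$ through this point and transversal to the orbits, and put $E=Z\cap B$. For the tautological equation $F$ over $B$ we have $\ord(F^*\tau)=0$. We also have $\ord\sigma(F)\le0$. This is clear in the smooth case, and follows from Theorem \ref{tNeron}(b) and Lemma \ref{lNode} in the nodal case. The pullback of $\omega$ to the fourth fibre power of $\NN$ is regular, so
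\[
\ord P(F)+4m\ord\sigma(F)\ge0 .
\]
Hence $P$ has no pole along $Z$ after all, and $P\in R_{5m}$.

It follows that $\kappa(\JJ_4)=\dim\bM=10$. The general fibre of $\JJ_{n+1}\dashrightarrow\JJ_n$ is birational to an abelian variety. By Kawamata's addition theorem for fibres with a good minimal model \cite{Kaw85}, we get $\kappa(\JJ_n)\ge10$ for all $n\ge4$. The map $\PP_n\dashrightarrow\JJ_n$ is dominant and generically finite, so $\kappa(\PP_n)\ge\kappa(\JJ_n)$. Finally, the general fibres over $\bM$ have Kodaira dimension $0$, so both numbers are at most $10$.
\end{proof}

\begin{theorem}\label{tLines}
For $n\ge9$, the variety $\LL_n$ is of general type.
\end{theorem}

\begin{proof}
For five lines, the determinant of the restriction map
\[
H^0\bigl(\OO_{\P^4}(2)\bigr)\to\bigoplus_{j=1}^5H^0\bigl(\OO_{\ell_j}(2)\bigr)
\]
is an $\SL_5$-invariant of degree $3$ in the Pl\"ucker coordinates of each line. It is nonzero if the lines lie on no quadric. Index nine lines by $\Z/9$, and let $Q$ be the product of these determinants over the nine sets of five consecutive indices. It has degree $15$ in each line. By Lemma \ref{lEightLines} it does not vanish at a general point of $\WW_9$.

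Let $Y_K=\Sigma(X_K)^9$ and $\varphi_j=3\ell_j-h^2$. For $m$ divisible by $15$, define $\Theta(\theta)$ by substituting the $2$-forms $\varphi_j^*(\theta_i\wedge\theta_{i'})$ for the Pl\"ucker coordinates of the $j$-th line in $Q^{m/15}$. By Theorem \ref{tResidues}(b), these $2$-forms are the Pl\"ucker coordinates of $\ell_j$ in a suitable basis, so $\Theta\ne0$. Since $\Theta$ is $\SL_5$-invariant and has degree $18m$ in the $\theta_i$, its slope is $\nu=18/5$. Proposition \ref{pRegular} gives a regular $m$-canonical form for each $P\in R_m$.

Let $\pi\colon\LL_9\to\bM$ be the projection. We have shown that $K_{\LL_9}-\pi^*H$ is $\Q$-linearly equivalent to an effective divisor, for some ample $\Q$-divisor $H$. The general fibre of $\pi$ is of general type, so $K_{\LL_9}+k\pi^*H$ is big for large $k$. Hence $(k+1)K_{\LL_9}$ is big. The case $n>9$ follows from \cite{Kaw85}, applied to $\LL_{n+1}\dashrightarrow\LL_n$.
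\end{proof}

\begin{remark}\label{rSlope}
Both transitions occur at the same place. The slope is $n$ for $\JJ_n$ and $2n/5$ for $\LL_n$, and the variety is unirational exactly when the slope is below $7/2$. We do not know which of the unirational varieties in Theorem \ref{tUnirational} are rational.
\end{remark}

\appendix

\section{Three lemmas on polynomials in one variable}\label{sAppendix}

Fix a disc $\D\subset\C$ centred at $0$. In the first two lemmas, $p$ is a monic polynomial with distinct roots, all lying in the disc of half the radius, and $\preceq$ allows a power of $1+\bigl|\log|\disc p|\bigr|$. For two distinct roots $a,b$ we have $|\disc p|^{1/2}\lesssim|a-b|$, and therefore
\begin{equation}\label{eTwoPoles}
\int_\D\frac{d^2y}{|y-a|\,|y-b|}\lesssim1+\bigl|\log|a-b|\bigr|\preceq1 .
\end{equation}
The first lemma is an elementary local form of the relation between the discriminant and the periods of a hyperelliptic curve, cf.\ Lockhart \cite{Loc94}.

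\begin{lemma}\label{lCauchy}
Let $l_1,\dots,l_5$ be holomorphic functions, bounded by a fixed constant on a fixed larger disc, and let $G'$ be their Gram matrix for the measure $|p|^{-1}d^2y$ on $\D$. Then
\[
\det(1+G')\preceq|\disc p|^{-\kappa},
\]
where $\kappa=1/5$ if $\deg p\le6$, and $\kappa=5/22$ if $\deg p\le12$.
\end{lemma}

\begin{proof}
Write $\Delta$ for the Vandermonde determinant and put
\[
I_k=\int_{\D^k}\frac{|\Delta(y_1,\dots,y_k)|^2}{|p(y_1)\cdots p(y_k)|}\,d^2y_1\cdots d^2y_k,\qquad I_0=1 .
\]
A principal $k\times k$ minor of $G'$ is $1/k!$ times the same integral with a determinant $\det(l_i(y_j))$ in place of $\Delta$. This determinant is $\lesssim|\Delta|$ in absolute value, so $\det(1+G')\lesssim I_0+\dots+I_5$. The $L^2$-norm on $\D$ of a monic polynomial of degree $k$ is bounded below, and $|p|$ is bounded above. Integrating over the last variable, we find $I_k\lesssim I_{k+1}$. It remains to bound $I_5$.

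Let $m=\deg p$. Split the roots into sets $Z_1$, $Z_2$ of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. Complete them to sets $Z_1'$, $Z_2'$ of size $6$ by adding fixed distinct points outside the closure of $\D$. For a set $Z$ of size $6$, let $\eta_Z$ be the determinant of the $6\times6$ matrix with rows $\bigl((y_i-a)^{-1}\bigr)_{a\in Z}$, $1\le i\le5$, and $(1,\dots,1)$. Cauchy's identity reads
\[
\eta_Z=\pm\frac{\Delta(y_1,\dots,y_5)\,\Delta(Z)}{\prod_i\prod_{a\in Z}(y_i-a)}.
\]
The added points contribute factors that are bounded above and below. So the integrand of $I_5$ is comparable to $|\eta_{Z_1'}\eta_{Z_2'}|/|\Delta(Z_1)\Delta(Z_2)|$. Expanding both determinants and applying \eqref{eTwoPoles} in each variable, we get
\[
I_5\preceq|\Delta(Z_1)\Delta(Z_2)|^{-1}.
\]
Now take the geometric mean over all splittings. If $m=2j+1$ or $m=2j+2$, two given roots lie in the same part for the fraction $j/(2j+1)$ of the splittings. Hence $I_5\preceq|\disc p|^{-j/(4j+2)}$. We have $j\le2$ for $m\le6$ and $j\le5$ for $m\le12$, and the case $m=0$ is trivial.
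\end{proof}

\begin{lemma}\label{lQuartic}
If $\deg p=4$, there is a root $y_0$ of $p$ with
\[
\int_\D\frac{|y-y_0|^2}{|p|}\,d^2y\preceq1.
\]
Moreover $\int_\D|p|^{-1/2}\,d^2y\preceq1$.
\end{lemma}

\begin{proof}
Number the roots $a_1,\dots,a_4$ so that $|a_1-a_2|$ is the smallest distance, and put $y_0=a_1$. Then
\[
|y-a_1|\le|y-a_2|+|a_2-a_3|\le2|y-a_2|+|y-a_3|,
\]
and hence
\[
\frac{|y-a_1|^2}{|p|}\le\frac{2}{|y-a_3||y-a_4|}+\frac1{|y-a_2||y-a_4|}.
\]
We also have
\[
\frac{2}{|p|^{1/2}}\le\frac1{|y-a_1||y-a_2|}+\frac1{|y-a_3||y-a_4|}.
\]
Both claims now follow from \eqref{eTwoPoles}.
\end{proof}

The last lemma is the known value of the log canonical threshold of the discriminant of a simple singularity.

\begin{lemma}\label{lRoots}
Let $p$ be as in Table \ref{tForms}, with $m\ge 2$ arbitrary. Let $\mathsf h$ be the Coxeter number, that is, $m$ for $A_{m-1}$ and $6$ for $D_4$. Then $|\disc p|^{-r}$ is a locally integrable function of the $c_i$ for $r<1+2/\mathsf h$.
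\end{lemma}

\begin{proof}
The $c_i$ are coordinates on the quotient of the reflection representation by the Weyl group. For $A_{m-1}$ the coordinates of this representation are the roots of $p$. For $D_4$ the roots of $p$ are $z_1^2,\dots,z_4^2$, and $c_3=z_1z_2z_3z_4$. Let $\delta$ be the product of the positive roots of the root system. Up to constants, the Jacobian of the quotient map is $\delta$ and $\disc p=\delta^2$. So we need $|\delta|^{-2(r-1)}$ to be locally integrable. By \cite{Mus06}, this holds if $(r-1)N<k$ for every intersection of reflection hyperplanes, where $k\ge1$ is its codimension and $N$ is the number of hyperplanes containing it. These hyperplanes come from a root subsystem of rank $k$ whose components have Coxeter number at most $\mathsf h$. Hence $N\le k\mathsf h/2$.
\end{proof}

\end{document}
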